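\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{\bf\Large Edge-decompositions of highly edge-connected graphs into isomorphic copies of an arbitrary fixed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend the Bar\'at--Thomassen theorem from trees to arbitrary graphs $H$. Let $m$ be the size of $H$, and consider the minimum degree which forces an $H$-edge-decomposition in highly edge-connected simple graphs of order at most $n$ and size divisible by $m$. We show that it is bounded, or lies between $n^{c}$ and $n^{1-c}$, or is linear in $n$, and we determine which case occurs for every $H$. The answer depends on an arithmetic condition on the bridges of $H$. When $H$ has a pendant edge, a decomposition needs only $O(m)$ times the minimum degree needed for one rooted copy. This lowers the threshold $n/2$ of Yuster (2002) to the Tur\'an threshold for many graphs; for a $4$-cycle with a pendant edge the answer is $\Theta(\sqrt n)$. The method also handles lists. In particular, every $54m$-edge-connected simple graph with minimum degree at least $8000m^2$ can be decomposed into any list of forests of size at most $m$ with the right total size.
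\end{abstract}

\section{Introduction}
Graphs are finite and loopless, and parallel edges are allowed unless a graph is called simple. The \emph{size} of a graph is its number of edges, and a \emph{factor} is a spanning subgraph. For $A\subseteq V(G)$, let $e_G(A)$, $d_G(A)$, and $i_G(A)$ count the edges with two ends, exactly one end, and at least one end in $A$. We write $\delta(G)$ for the minimum degree, and $d^+$ and $d^-$ for out-degrees and in-degrees. A function on vertices is extended to sets and subgraphs by summation, unless stated otherwise. A $k$-edge-connected graph has at least two vertices. An \emph{edge-decomposition of $G$ into $H_1,\ldots,H_N$} is a partition of $E(G)$ into copies of these graphs; it is an \emph{$H$-edge-decomposition} if all of them equal $H$. The graphs called $H$ or $H_i$ are always simple, with at least one edge and no isolated vertex.

We need two thresholds. Let $\delta_k(n,H)$ be the least $d$ such that every $k$-edge-connected simple graph with order at most $n$, size divisible by $|E(H)|$, and minimum degree at least $d$ has an $H$-edge-decomposition. Let $t(n,H)$ be the least $t$ such that, for every simple graph $F$ of order at most $n$ with $\delta(F)\ge t$, every $v\in V(F)$, and every $x\in V(H)$, some copy of $H$ in $F$ has $v$ in the role of $x$. For a forest of size $m$, greedy embedding gives $t(n,H)\le 2m$.

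A \emph{side} of $H$ is a vertex set $S$ with $d_H(S)=1$. A graph $H$ of size $m$ is \emph{admissible} if it is bipartite, has a bridge, and
$$\gcd\big(\{m\}\cup\{e_H(S)-e_H(S'):\ S,S' \text{ are sides of } H\}\big)=1 .$$
A bipartite graph with a pendant edge has sides of sizes $0$ and $m-1$, so it is admissible. A $4$-cycle joined by an edge to a $6$-cycle is admissible, while two $4$-cycles joined by an edge are not.

The following statement was conjectured by Bar\'at and Thomassen (2006)~\cite{BT}. After a series of special cases, among them \cite{BG,Merker,Thomassen12}, it was proved by Bensmail, Harutyunyan, Le, Merker, and Thomass\'e (2017).

\begin{thm}[\cite{BHLMT}]\label{thm:BT}
For each tree $T$ there is a number $k_T$ such that all $k_T$-edge-connected simple graphs of size divisible by $|E(T)|$ have $T$-edge-decompositions.
\end{thm}

Klimo\v{s}ov\'a and Thomass\'e~\cite{KT} noted that the theorem extends to forests. Hasanvand (2022) made the edge-connectivity linear, keeping an exponential minimum degree.

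\begin{thm}[\cite{Hasanvand}]\label{thm:Hasanvand}
For a tree $T$ of size $m$, we have $\delta_{88m}(n,T)\le 2^{200m}$ for all $n$.
\end{thm}

Graphs of large girth show that Theorem~\ref{thm:BT} fails once $T$ contains a cycle. Decompositions into such graphs have mostly been studied in hosts of linear minimum degree. Yuster (2002)~\cite{Yuster} proved that minimum degree $(1/2+o(1))n$ suffices when $H$ is connected and bipartite and has a pendant edge. Glock, K\"uhn, Lo, Montgomery, and Osthus (2019) then settled all bipartite graphs.

\begin{thm}[\cite{GKLMO}]
For a bipartite graph $H$, the minimum degree which forces an $H$-edge-decomposition of an $n$-vertex graph, subject to the divisibility conditions on size and degrees, is $o(n)$, $(1/2+o(1))n$, or $(2/3+o(1))n$. It is $o(n)$ exactly when $H$ has a bridge and the sizes of its components have greatest common divisor $1$.
\end{thm}

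So every connected $H\ne K_2$ needs minimum degree about $n/2$ or more. Our main result decides for which graphs a constant edge-connectivity removes the need for linear degree.

\begin{thm}\label{thm:main}
Let $H$ be a graph of size $m$ and fix $k\ge 54m$.
\begin{enumerate}
\item[$\bullet$] If $H$ is a forest, then $\delta_k(n,H)\le 8000m^2$.
\item[$\bullet$] If $H$ is admissible and has a cycle, then $n^{c}\le\delta_k(n,H)\le n^{1-c}$ for some $c=c(H)>0$ and all large $n$.
\item[$\bullet$] If $H$ is not admissible, then $\delta_k(n,H)=\Theta(n)$.
\end{enumerate}
\end{thm}

When pendant edges are present, we prove much more: an exact decomposition costs only a factor $O(m)$ more in minimum degree than a single rooted copy. The copies need not be isomorphic to each other. Such list decompositions were studied for complete hosts by Caro and Yuster~\cite{CY}.

\begin{thm}\label{thm:pendant}
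Let $H_1,\ldots,H_N$ be graphs of size at most $m$, at least half of which have a pendant edge. Let $t$ be an integer with $t\ge m$ and $t\ge t(n,H_i)$ for all $i$. Then every $180m^2$-edge-connected simple graph $G$ of order $n$ and size $\sum_i|E(H_i)|$ with $\delta(G)\ge 1200mt$ has an edge-decomposition into $H_1,\ldots,H_N$.
\end{thm}

This determines the order of the threshold for a large family of graphs. The smallest member is the $4$-cycle with a pendant edge, for which $r=2$.

\begin{cor}\label{cor:sharp}
Let $r\ge2$, and let $H$ be a bipartite graph of size $m$ with a pendant edge and a partite set of $r$ vertices. If $H$ contains $K_{r,s}$ for some $s>(r-1)!$, then $\delta_k(n,H)=\Theta(n^{1-1/r})$ for every fixed $k\ge180m^2$.
\end{cor}

For lists of forests, linear edge-connectivity is enough (Theorem~\ref{thm:forests}). This contains Theorem~\ref{thm:Hasanvand} and gives $k_T=O(m^2)$. The proofs in \cite{BHLMT,Hasanvand} pass through decompositions into homomorphic copies, built in a way that is special to trees. Our proofs use neither such decompositions nor Theorem~\ref{thm:BT}.

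\section{Basic tools: orientations, factors, and rooted copies}
We begin with the published results that we use.

\begin{thm}[\cite{Hakimi}]\label{thm:Hakimi}
Let $l$ be a nonnegative integer-valued function on $V(G)$. Then $G$ has an orientation with $d^+(v)\ge l(v)$ for all $v$ if and only if $i_G(X)\ge l(X)$ for all $X\subseteq V(G)$.
\end{thm}

The next theorem is Hasanvand's bounded version of a theorem of Lov\'asz, Thomassen, Wu, and Zhang.

\begin{thm}[\cite{HasanvandMod,LTWZ}]\label{thm:mod}
Let $G$ be $(3k-3)$-edge-connected and let $p:V(G)\to\mathbb Z$ satisfy $p(V(G))\equiv|E(G)|\pmod k$. Then $G$ has an orientation with $d^+(v)\equiv p(v)\pmod k$ and $|d^+(v)-d_G(v)/2|<k$ for all $v$.
\end{thm}

\begin{thm}[\cite{Haxell}]\label{thm:Haxell}
Let $\mathcal F_j$, $j\in J$, be finitely many finite families of sets of size at most $z$. Suppose that for every nonempty $I\subseteq J$, no set of at most $(2z-1)(|I|-1)$ elements meets all members of $\bigcup_{j\in I}\mathcal F_j$. Then there are pairwise disjoint sets $F_j\in\mathcal F_j$, $j\in J$.
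\end{thm}

\begin{thm}[\cite{NW85}]\label{thm:detach}
Let $k$ be even and let $G$ be $k$-edge-connected. Write each degree $d_G(v)$ as a sum of integers which are at least $k$. Then the vertices can be split into new vertices with these degrees so that the resulting graph is $k$-edge-connected.
\end{thm}

We also use two classical facts. A $2k$-edge-connected graph has $k$ edge-disjoint spanning trees \cite{NW61,Tutte}. A graph with $n$ vertices and at least $kn$ edges has a $k$-edge-connected subgraph \cite{Mader}. The following lemma supplies factors with small degrees.

\begin{lem}\label{lem:factors}
Let $G$ be a graph and let $h$ and $m$ be positive integers.
\begin{enumerate}
\item[(a)] $G$ can be oriented and decomposed into $h$ factors, in each of which $d^+(v)$ and $d^-(v)$ differ from $d_G(v)/(2h)$ by less than $2$ for all $v$.
\item[(b)] If $G$ has $9mh$ edge-disjoint spanning trees, then it has a $(9m-1)$-edge-connected Eulerian factor $B$ with $d_B(v)\le d_G(v)/h+18m$ for all $v$, and with at most $9m|V(G)|$ edges.
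\end{enumerate}
\end{lem}
\begin{proof}
For (a), orient $G$ so that $|d^+(v)-d^-(v)|\le1$ for all $v$. Split each vertex into a source and a sink, and apply de Werra's theorem~\cite{Werra} on balanced edge-colourings of bipartite graphs.

For (b), divide the trees into $9m$ groups of $h$. By the theorem of Singh and Lau~\cite{SL}, a union $G'$ of $h$ edge-disjoint spanning trees has a spanning tree with degrees at most $\lceil d_{G'}(v)/h\rceil+1$. Choose such a tree in each group. Take $9m-1$ of them, and add a subgraph of the last one which makes all degrees even.
\end{proof}

The next lemma turns the existence of one rooted copy into the existence of many edge-disjoint ones.

\begin{lem}\label{lem:place}
Let $G$ be a simple graph and let $z$ and $\tau$ be positive integers. For $j\in J$, let $W_j$ be a nonempty vertex set and let $\mathcal F_j$ be a family of subgraphs of size at most $z$. Suppose that every subgraph with minimum degree at least $\tau$ which contains $W_j$ also contains a member of $\mathcal F_j$. Let $w(v)$ be the number of indices $j$ with $v\in W_j$. If $d_G(v)\ge4zw(v)+2\tau$ for all $v$, then there are edge-disjoint subgraphs $F_j\in\mathcal F_j$, $j\in J$.
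\end{lem}
\begin{proof}
Suppose that an edge set $X$ meets all members of $\bigcup_{j\in I}\mathcal F_j$. Starting from $G-X$, repeatedly delete a vertex of degree less than $\tau$, and let $Y$ be the set of all deleted vertices. Then $Y$ meets $W_j$ for every $j\in I$, so $w(Y)\ge|I|$. Since
$$\tfrac12\sum_{v\in Y}d_G(v)\le i_G(Y)\le|X|+\tau|Y|,$$
we get $|X|\ge2z|I|$. Now apply Theorem~\ref{thm:Haxell}.
\end{proof}

Finally, the counting argument of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST} has a rooted form.

\begin{lem}\label{lem:KST}
If $H$ is bipartite and has a partite set of at most $r$ vertices, then $t(n,H)=O(n^{1-1/r})$.
\end{lem}
\begin{proof}
We may assume that $H=K_{r,s}$ and $r\ge2$. Let $F$ have order at most $n$ and minimum degree at least $d=\lceil Cn^{1-1/r}\rceil$, where $C=C(r,s)$ is large. Let $v\in V(F)$ and let $W$ be a set of $d$ neighbours of $v$.

As $d\binom{d-1}{r-1}>s\binom{n}{r-1}$, some $r-1$ vertices other than $v$ have $s$ common neighbours in $W$. This places $v$ in the partite set of size $r$.

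Next, the vertices other than $v$ have altogether at least $d(d-1)$ adjacencies to $W$. By convexity and the inequality $(n-1)\binom{d(d-1)/n}{r}>s\binom dr$, some $r$ vertices of $W$ have $s$ common neighbours other than $v$. This places $v$ in the partite set of size $s$.
\end{proof}

\section{Preliminary results: packings which leave prescribed out-degrees}
Suppose that each vertex $v$ carries $r(v)$ copies which lack only a pendant edge at $v$. To complete them, we must pack the other members of the list so that the unused edges can be oriented with out-degrees exactly $r(v)$. This section shows how to do so.

\subsection{Sets with few entering arcs}
We first show that a nearly balanced digraph with large out-degrees has a dense part avoiding all sparse sets with few entering arcs.

\begin{lem}\label{lem:digraph}
Let $D$ be a digraph with $d^+(v)\ge L>0$ and $d^-(v)\le2d^+(v)$ for all $v$. Call a vertex set $S$ \emph{sparse} if $e_D(S')\le L|S'|/4$ for all $S'\subseteq S$. If $A_1,\ldots,A_p$ are sparse and each is entered by at most $L/16$ arcs, then $V(D)\setminus\bigcup_iA_i$ is not sparse.
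\end{lem}
\begin{proof}
Given finitely many directed walks with positive weights, the \emph{load} of an arc is the total weight of the walks using it, counted with multiplicity. Call a nonempty set $R$ \emph{recurrent} if there is such a family of walks with the following properties:
\begin{enumerate}
\item[$\bullet$] Each walk has at least one arc, has both ends in $R$, and has no inner vertex in $R$.
\item[$\bullet$] Arcs with tail in $R$ have load $1$, and all other arcs have load at most $1/8$.
\end{enumerate}
The single arcs show that $V(D)$ is recurrent. Let $R$ be a minimal recurrent set, and fix its walks.

Let $S\subseteq R$ be nonempty and sparse. The walks starting in $S$ have total weight $\omega=\sum_{v\in S}d^+(v)\ge L|S|$. A walk from $S$ to $S$ is either a single arc inside $S$, or ends with an arc whose tail is outside $R$. Hence such walks have weight at most $e_D(S)+\frac18\sum_{v\in S}d^-(v)\le\omega/2$. Therefore
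\begin{equation}\label{eq:escape}
\text{the walks from $S$ to $R\setminus S$ have total weight at least $L/2$.}
\end{equation}
In particular, $R$ is not sparse. It remains to show that $R$ avoids every $A_i$.

Suppose that $S=R\cap A_i$ is nonempty. The set $R'=R\setminus A_i$ is nonempty as well, since $R$ is not sparse. For $v\in S$, let $b(v)$ be the weight of the walks from $R'$ to $v$. Each of these walks enters $A_i$, so $b(S)\le L/16$.

Form a network on $R$ in which every walk starting in $S$ is one arc, with capacity one eighth of its weight. By \eqref{eq:escape}, every nonempty subset of $S$ has outgoing capacity at least $L/16$. By the max-flow min-cut theorem, there are weighted paths in this network which respect the capacities and carry $b(v)$ from each $v\in S$ to $R'$. Prolong the walks from $R'$ to $S$ along these paths, splitting weights as needed. Keep the walks from $R'$ to $R'$, and discard the rest.

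Arcs with tail in $R'$ still have load $1$. Arcs with tail in $S$ now have load at most $1/8$, and no load has increased. Thus $R'$ is recurrent, contrary to the choice of $R$.
\end{proof}

\subsection{The packing theorem}
In the following theorem, the factor $P$ gathers the surplus of edges into disjoint highly connected subgraphs. The factor $B$ then corrects the residues of these amounts.

\begin{thm}\label{thm:packing}
Let $t\ge m$ be positive integers. Let $G$ be a simple graph of order $n$ with edge-disjoint factors $B$ and $P$, where $B$ is Eulerian and $(9m-3)$-edge-connected and $\delta(P)\ge108t$. Let $r:V(G)\to\mathbb Z$ satisfy
$$0\le\tfrac12\big(d_B(v)+d_P(v)\big)-r(v)\le t\qquad\text{for all }v.$$
Let $H_1,\ldots,H_N$ be graphs of size at most $m$ with $t(n,H_i)\le t$ and total size $|E(G)|-r(V(G))$, and suppose that $n$ of them have the same size. Then $G$ contains edge-disjoint copies of $H_1,\ldots,H_N$ such that the remaining edges have an orientation with $d^+(v)=r(v)$ for all $v$.
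\end{thm}
\begin{proof}
Order the list so that its last $n$ members have the same size $q$. We embed the members in this order.

\medskip\noindent\emph{Step 1: greedy packing.}
Remove members of the list from $G-E(B\cup P)$ as long as what is left has a subgraph of minimum degree at least $t$. The list cannot run out while edges are left there, because $r(V(G))\le|E(B\cup P)|$. The remainder $G_0$ has an orientation with $d^+_{G_0}(v)<t$ for all $v$, which we fix. Put $\rho(v)=r(v)-d^+_{G_0}(v)-d_B(v)/2$. This is an integer, and
$$d_P(v)/2-2t\le\rho(v)\le d_P(v)/2.$$

Call an orientation of a factor of $P$ \emph{feasible} if every vertex has nonnegative \emph{surplus}
$$\sigma(v)=2d^+(v)+d^-(v)-3\rho(v).$$
Thus an edge is shared between its tail and its head in the ratio $2:1$, which leaves room to move it in either direction in Step 3. An orientation of $P$ with $d^+(v)\ge\lfloor d_P(v)/2\rfloor$ is feasible.

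Continue to remove members of the list from $P$, as long as this can be done so that the rest of $P$ has a feasible orientation. Let $P'$ be the factor which remains. In every feasible orientation of $P'$,
\begin{equation}\label{eq:total}
\sigma(V(G))=3\cdot(\text{the total size of the members not yet embedded}).
\end{equation}
Moreover, $d^+(v)\ge3\rho(v)-d_P(v)\ge d_P(v)/2-6t$, and so
\begin{equation}\label{eq:degrees}
d^+(v)\ge48t\qquad\text{and}\qquad d^-(v)\le d^+(v)+12t\le2d^+(v).
\end{equation}

\medskip\noindent\emph{Step 2: gathering the surplus.}
We claim that $P'$ has a feasible orientation and vertex-disjoint $12t$-edge-connected subgraphs $Q_1,\ldots,Q_p$ such that $\sigma(Q_j)<3m$ for all $j$ and $\sigma=0$ elsewhere. If the list is exhausted, this holds with $p=0$. Otherwise, let $H$ be its next member.

We maintain a feasible orientation $D$ and a set $U$ which no arc leaves. The subgraphs $Q_j$ found so far lie outside $U$, and the claim holds outside $U$. Initially $U=V(G)$. Suppose that $U\ne\emptyset$. For $A\subseteq U$, let
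$$f(A)=\sigma(A)+|\{\text{arcs from }U\setminus A\text{ to }A\}|
=i_{P'[U]}(A)+\sum_{v\in A}\big(d_{P'}(v)-3\rho(v)\big).$$
The last expression does not depend on the orientation of $P'[U]$. Call $A$ \emph{poor} if $f(A)<3m$. We use the word sparse as in Lemma~\ref{lem:digraph} with $L=48t$. A set which is not sparse spans a $12t$-edge-connected subgraph on some of its vertices.

We show that some poor set is not sparse. Suppose otherwise. A poor set is entered by fewer than $3m\le L/16$ arcs of $D[U]$, and $D[U]$ satisfies \eqref{eq:degrees}. By Lemma~\ref{lem:digraph}, the vertices of $U$ lying in no poor set do not form a sparse set. So $P'$ has a copy $H'$ of $H$ on such vertices. By Theorem~\ref{thm:Hakimi}, a factor $F$ of $P$ has a feasible orientation if and only if
$$\varphi_F(X)=i_F(X)+\sum_{v\in X}\big(d_F(v)-3\rho(v)\big)\ge0\qquad\text{for all }X\subseteq V(G).$$
Here $\varphi_{P'}(X)$ equals $\sigma(X)$ plus the number of arcs of $D$ entering $X$. If $X$ meets $H'$, then $\varphi_{P'}(X)\ge f(X\cap U)\ge3m$, and deleting $E(H')$ lowers this value by at most $3m$. If $X$ avoids $H'$, the value does not change. Hence $H'$ could have been removed in Step 1, a contradiction.

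Thus some poor set $A$ contains a $12t$-edge-connected subgraph $Q$. As long as $D[U]$ has a directed path to $Q$ from a vertex outside $Q$ with positive surplus, reverse it. This moves one unit of surplus into $Q$ and preserves feasibility. At all times $\sigma(Q)\le f(A)<3m$, so the process stops. Add $Q$ to our subgraphs, and delete from $U$ all vertices which can reach $Q$ in $D[U]$. The deleted vertices outside $Q$ have surplus $0$, and no arc leaves the new set $U$. Repeating this until $U$ is empty proves the claim.

\medskip\noindent\emph{Step 3: correcting the residues.}
Each $Q_j$ has more than $12t$ vertices. By \eqref{eq:total}, the members not yet embedded have total size at most $mp<n$. So all of them have size $q$, and $3q$ divides $\sigma(V(G))$.

Choose a vertex $v_j$ in each $Q_j$. By Theorem~\ref{thm:mod} with modulus $3q$, we can orient $B$ so that $\beta(v)=d_B^+(v)-d_B(v)/2$ satisfies $|\beta(v)|<3q$ for all $v$, with $\beta(v_j)\equiv-\sigma(Q_j)$ and with $\beta(v)\equiv0$ at all other vertices. Then $\beta=0$ outside $\{v_1,\ldots,v_p\}$, and
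$$\sigma(Q_j)+\beta(v_j)=3qc_j$$
for integers $c_j$ with $0\le qc_j<2m$. Since $\beta(V(G))=0$, the number of members not yet embedded is $\sum_jc_j$. Remove $c_j$ of them from $Q_j$, one after another. This is possible because $Q_j$ stays $10t$-edge-connected.

Let $F$ consist of the remaining edges of $B\cup P'$, and put $l=\rho+d_B/2=r-d^+_{G_0}$. Then $|E(F)|=l(V(G))$. By Theorem~\ref{thm:Hakimi}, it remains to check that $i_F(X)\ge l(X)$ for all $X$.

In the present orientation of $F$, put $\varepsilon(v)=2d_F^+(v)+d_F^-(v)-3l(v)$. This function vanishes outside the subgraphs $Q_j$, sums to zero on each of them, and satisfies $\varepsilon\le\sigma+\beta$. Hence its sum over any subset of $V(Q_j)$ is less than $6m$. Passing to the complement in $V(Q_j)$, this sum is also greater than $-6m$. So
$$3\big(i_F(X)-l(X)\big)\ge\varepsilon(X)+d_F(X)\ge0,$$
because each $Q_j$ with vertices both in $X$ and outside $X$ contributes at least $10t$ to $d_F(X)$.
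\end{proof}

\section{Graphs with a pendant edge}
\subsection{Arbitrary lists}
We first embed some members of the list without one of their leaves. Following the orientation and matching approach to leaves found in \cite{Yuster,ABCT}, we complete them at the end. We use a standard consequence of Hall's theorem: a bipartite graph with two classes of size $r$ has a perfect matching if the minimum degrees of the two classes add up to at least $r$.

\begin{proof}[Proof of Theorem~\ref{thm:pendant}]
We may assume that $m\ge2$. Write $d=d_G$. By Lemma~\ref{lem:factors}(b) with $h=10m$, there is a $(9m-1)$-edge-connected Eulerian factor $B$ with $d_B\le d/(10m)+18m\le0.06d$. By Lemma~\ref{lem:factors}(a), the graph $G-E(B)$ has a factor $P$ with $|d_P-(d-d_B)/(10m)|<4$. Then $\delta(P)\ge108t$. Put $r=\lfloor(d_B+d_P)/2\rfloor$ and $G_0=G-E(B\cup P)$. We have
$$r+1\le\frac{d}{10m}+9m+3\le\frac d{8m}\qquad\text{and}\qquad d_{G_0}\ge\frac{7d}8 .$$
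Since $N\ge|E(G)|/m\ge600mn$, it follows that $r(V(G))\le N/4$.

Assign to each vertex $v$ its own $r(v)$ members of the list having a pendant edge. For such a member $H$, fix a leaf $y$ with neighbour $x$. A \emph{partial copy} is a copy of $H-y$ with $v$ in the role of $x$. Group the members assigned to $v$ into pairs, with at most one left single.

In a subgraph of $G_0$ with minimum degree at least $3t$ containing $v$, the two members of a pair have partial copies meeting only in $v$. Indeed, embed the first, delete its at most $2m$ vertices other than $v$, and embed the second. Apply Lemma~\ref{lem:place} to $G_0$, with one index for each group, $W_j=\{v\}$, $z=2m$, and $\tau=3t$. Its hypothesis holds since $8m\lceil r/2\rceil+6t\le d/2+6t\le d_{G_0}$. We obtain edge-disjoint partial copies of all assigned members, and we remove their edges.

At least $mn$ members remain, so $n$ of them have the same size. By Theorem~\ref{thm:packing}, the remaining members can be packed so that the unused edges have an orientation with out-degrees $r$.

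Fix $v$. Call a partial copy at $v$ and an arc $vu$ \emph{compatible} if $u$ is not in the copy. Each copy is compatible with at least $r(v)-2m$ arcs. Each arc is compatible with at least one copy from each pair, and so with at least $\lfloor r(v)/2\rfloor\ge2m$ copies. Hence the copies can be matched perfectly to compatible arcs. Doing this at every vertex completes the decomposition.
\end{proof}

\subsection{Lists of forests}
The quadratic edge-connectivity above was used only to keep the degrees of $B$ below about $d_G/(10m)$. For forests this is unnecessary, because a partial copy can be attached at $v$ by a single edge.

\begin{thm}\label{thm:forests}
Let $H_1,\ldots,H_N$ be forests of size at most $m$. Every $54m$-edge-connected simple graph $G$ of size $\sum_i|E(H_i)|$ with $\delta(G)\ge8000m^2$ has an edge-decomposition into $H_1,\ldots,H_N$.
\end{thm}
\begin{proof}
Let $n$ be the order of $G$ and write $d=d_G$. Let $G_1$ be a union of $27m$ edge-disjoint spanning trees, each directed away from a root, so that $d^-_{G_1}\le27m$. Lemma~\ref{lem:factors}(b) with $h=3$ gives an Eulerian factor $B$ of $G_1$ with $d_B\le d_{G_1}/3+18m$. Each vertex $v$ is the tail of at least $2d_B(v)-81m$ arcs of $G_1-E(B)$. Choose $\max\{0,d_B(v)/2-21m\}$ of them, and let $S_1$ consist of all chosen arcs.

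The graph $G_2=G-E(B\cup S_1)$ satisfies $d_{G_2}\ge d/2-54m$. Put $\mu=d_{G_2}/(32m)$, so that $\mu\ge110m$. Apply Lemma~\ref{lem:factors}(a) to $G_2$ with $h=16m$. Let $P$ be one of the factors, let $S$ be the union of $S_1$ and two further factors, and let $G_0$ be the union of the others. Then
$$\delta(P)\ge216m,\qquad d_S^+\ge\tfrac12(d_B+d_P),\qquad d_S^-\le3\mu,\qquad d_{G_0}\ge24m\mu+8m .$$
Also $|E(B\cup P)|\le11mn+|E(G)|/(16m)\le N/4$, since $N\ge|E(G)|/m\ge4000mn$.

Each forest $H$ in the list has a vertex $x$ whose neighbours are $a\ge1$ leaves and at most one further vertex $x'$. Let $H^-$ be obtained by deleting $x$ and these $a$ leaves. Assign forests to each vertex $v$ until the sum $r(v)$ of their numbers $a$ first exceeds $\frac12(d_B(v)+d_P(v))-m$. Then $r(v)\le\frac12(d_B(v)+d_P(v))$, so at most $N/4$ forests are assigned in all. Give each forest assigned to $v$ its own arc $vu$ of $S$. Sort these forests by decreasing $a$, and pair consecutive ones, with at most the last left single.

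For each group, let $W_j$ be the set of heads of its arcs. We seek vertex-disjoint copies of its forests $H^-$ in $G_0-v$, with $x'$ placed at the head $u$ whenever $x'$ exists. Greedy embedding finds them in every subgraph with minimum degree at least $4m$ containing $W_j$. Lemma~\ref{lem:place} applies with $z=2m$, $\tau=4m$, and $w\le3\mu$, so all these copies can be chosen edge-disjoint. Add to each copy the vertex $v$, and also the edge $vu$ if $x'$ exists. It now lacks only $a$ leaves at $v$.

Remove the edges of these partial copies, and apply Theorem~\ref{thm:packing} with $t=2m$ to the other forests. It leaves $r(v)$ arcs at $v$ for the $r(v)$ missing leaves. Each missing leaf can use at least $r(v)-2m$ of the arcs. Each arc can be used by at least one forest of each pair. Because the forests were sorted, it can therefore be used by at least $(r(v)-m)/2\ge2m$ missing leaves. A perfect matching at each vertex completes the decomposition.
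\end{proof}

\section{Admissible graphs}
When $H$ has no pendant edge, we use the leftover edges as bridges. The two sides of each bridge are taken from blocks reserved in advance at its ends.

\subsection{Bipartite absorbers}
The following lemma is in the spirit of the absorbers and switchers of \cite{BKLO,GKLMO}. We need the absorber to be bipartite, so that it can be found in a sparse host.

\begin{lem}\label{lem:absorber}
Let $H$ be a bipartite graph of size $m$ with a bridge. Every simple bipartite graph $F$ of size divisible by $m$ is contained in a simple bipartite graph $Z_F$ such that both $Z_F$ and $Z_F-E(F)$ have $H$-edge-decompositions.
\end{lem}
\begin{proof}
Let $(X,Y)$ be a bipartition of $F$. We add new vertices to $X$ and $Y$ freely, and all new edges join $X$ to $Y$. Let $(V_1,V_2)$ be a bipartition of $H$, and let $S$ be a side with bridge $ab$, where $a\in S$. The sums of $d_H$ over $S\cap V_1$ and over $S\cap V_2$ differ by $1$. So the degrees of $H$ have greatest common divisor $1$.

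Let $u\in V(H)$, say $u\in V_1$, and let $x\ne x'$ be two vertices, both in $X$ or both in $Y$. Take two new copies of $V_1$ in the class of $x$, and two new copies of $V_2$ in the other class. Let $H_{ij}$ be the copy of $H$ on the $i$th copy of $V_1$ and the $j$th copy of $V_2$. Replace the copy of $u$ by $x$ in $H_{11}$, and by $x'$ in $H_{12}$. The four copies are edge-disjoint, and each of their edges has a new end. The degree functions of $H_{11}\cup H_{22}$ and $H_{12}\cup H_{21}$ differ by $d_H(u)(\chi_x-\chi_{x'})$, where $\chi_x$ is the indicator function of $x$.

Start with $E_1=F$, and let $E_2$ consist of $|E(F)|/m$ disjoint copies of $H$ on new vertices. The function $d_{E_2}-d_{E_1}$ sums to zero on $X$ and on $Y$. Hence it is a sum of functions of the form $d_H(u)(\chi_x-\chi_{x'})$. For each summand, add $H_{11}\cup H_{22}$ to $E_1$ and $H_{12}\cup H_{21}$ to $E_2$. Now $E_1$ and $E_2$ are edge-disjoint and have the same degrees, and both $E_1-E(F)$ and $E_2$ have $H$-edge-decompositions.

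Attach to each $x\in X$ exactly $d_{E_1}(x)$ copies of $H[S]$, with $x$ in the role of $a$. Attach to each $y\in Y$ exactly $d_{E_1}(y)$ copies of $H-S$, with $y$ in the role of $b$. All other vertices of these copies are new and distinct. If $A$ is their union, then $A\cup E_1$ and $A\cup E_2$ have $H$-edge-decompositions. Thus $Z_F=A\cup E_1\cup E_2$ is as required.
\end{proof}

\subsection{Choosing the sides}
The arithmetic condition enters through the next lemma, which is close to Thomassen's work on flows with values in a prescribed set~\cite{Thomassen14}.

\begin{lem}\label{lem:sides}
Let $H$ be admissible of size $m$, and let $G$ be a $6m$-edge-connected graph of size divisible by $m$. Then one can give two complementary sides of $H$ to the two ends of each edge of $G$, so that at every vertex the numbers $e_H(S)$ of the sides received add up to a multiple of $m$.
\end{lem}
\begin{proof}
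Choose pairs of sides $(S_i,S_i')$, $1\le i\le j$, such that the numbers $a_i=e_H(S_i)-e_H(S'_i)$ give a strictly increasing chain of subgroups $\Gamma_i=\langle a_1,\ldots,a_i\rangle$ from $\Gamma_0=\{0\}$ to $\Gamma_j=\mathbb Z_m$. The indices $m_i=|\Gamma_i/\Gamma_{i-1}|$ are at least $2$ and have product $m$, so their sum is at most $m$. Hence $G$ has edge-disjoint factors $G_1,\ldots,G_j$, where $G_i$ is a union of $3m_i$ edge-disjoint spanning trees.

Fix an orientation of $G$. On each edge of $G_i$, give $S_i'$ to the tail and its complement to the head. Treat the other edges arbitrarily. Let $b(v)\in\mathbb Z_m$ be the sum at $v$. For every choice of sides, $\sum_vb(v)=(m-1)|E(G)|=0$ in $\mathbb Z_m$. Changing an edge of $G_i$ from $S_i'$ to $S_i$ adds $a_i$ at its tail and subtracts $a_i$ at its head.

We treat $i=j,\ldots,1$ in turn, assuming that all $b(v)$ lie in $\Gamma_i$. Write $b(v)\equiv c(v)a_i$ modulo $\Gamma_{i-1}$. Then $\sum_vc(v)\equiv0\pmod{m_i}$. By Theorem~\ref{thm:mod}, there is a second orientation of $G_i$ in which the out-degree of each $v$ exceeds the original one by $c(v)$, modulo $m_i$. Change the edges on which the two orientations differ. Now all $b(v)$ lie in $\Gamma_{i-1}$. At the end, $b=0$.
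\end{proof}

\subsection{The decomposition}
We now combine the two lemmas.

\begin{thm}\label{thm:admissible}
For every admissible graph $H$ of size $m$, there are $c>0$ and $n_0$ such that the following holds. Every $6m$-edge-connected simple graph $G$ of order $n\ge n_0$ and size divisible by $m$ with $\delta(G)\ge n^{1-c}$ has an $H$-edge-decomposition.
\end{thm}
\begin{proof}
Put $\lambda=6m$. A \emph{bouquet} is obtained from at most $2\lambda$ disjoint graphs of the form $H[S]$, with $S$ a side, by identifying the ends of their bridges into one \emph{root}. It is bipartite and has at most $4\lambda m$ vertices.

For each of the finitely many bouquets $F$ of size divisible by $m$, take $10\lambda^2m$ disjoint copies of the graph $Z_F$ from Lemma~\ref{lem:absorber}. Take also one copy of $H$, with any vertex as its root. Identify all the roots, and call the resulting rooted graph $Z$. It is bipartite and has an $H$-edge-decomposition.

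Let $z=|E(Z)|$, $h=20z$, $c=1/(3|V(Z)|)$, $\delta=n^{1-c}$, and $t=t(n,Z)\ge t(n,H)$. By Lemma~\ref{lem:KST}, we have $tn=o(\delta^2)$ as $n\to\infty$. Write $d=d_G$.

\medskip\noindent\emph{Step 1: reserving factors and blocks.}
By Lemma~\ref{lem:factors}(a), there are edge-disjoint factors $P_1$ and $P_2$ whose degrees differ from $d/h$ by less than $4$. Let $M$ be a minimal set of edges such that $B=P_1+M$ is $\lambda$-edge-connected.

We claim that $|M|=o(\delta)$. Starting from $V(G)$, repeatedly split a part along a cut of at most $\lambda$ edges in the subgraph of $B$ which it induces. Suppose that this ends with $p$ parts. At most $\lambda p$ edges of $B$ join different parts. These include $M$, since every edge of $M$ lies in a cut of $B$ of size $\lambda$. A part with at most $\delta(B)/2$ vertices meets at least $\delta(B)/2$ of these edges, so there are at most $4\lambda p/\delta(B)\le p/2$ such parts. Thus $p\le4n/\delta(B)$, and $|M|=O(n/\delta)=o(\delta)$.

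Put $P=P_2-M$ and $G_0=G-E(B\cup P)$. Then $d_{G_0}\ge d/2\ge4zd/h+2t$. By Lemma~\ref{lem:place}, the graph $G_0$ contains edge-disjoint copies of $Z$, with $\lfloor d(v)/h\rfloor$ of them rooted at each vertex $v$. Call them \emph{blocks}, and let $R$ consist of the other edges of $G_0$.

\medskip\noindent\emph{Step 2: reducing the degrees of the remainder.}
Remove copies of $H$ from $R$ until it has at most $tn$ edges. Then, as long as some vertex $v$ has $d_R(v)>\delta/h$, remove from $R\cup P$ a copy of $H$ which uses an edge of $R$.

To see that such a copy exists, note that at most $tn$ copies are removed in this way, so $P$ loses at most $mtn$ edges. Repeatedly delete vertices of degree at most $t$ from the current graph $P$, and let $Y$ be the set of deleted vertices. The original graph $P$ had minimum degree at least $\delta/(2h)$. Hence $|Y|\delta/(4h)\le mtn+t|Y|$, which gives $|Y|=o(\delta)$. So $v$ has at least $t$ neighbours in $R$ outside $Y$. The graph $P-Y-v$, together with $v$ and its edges to these neighbours, has minimum degree at least $t$. It contains a copy of $H$ through $v$, as required.

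Let $G^*$ consist of $B$ and the remaining edges of $P\cup R$. It is $\lambda$-edge-connected, its size is divisible by $m$, and $d_{G^*}\le4d/h$.

\medskip\noindent\emph{Step 3: using the edges of $G^*$ as bridges.}
By Theorem~\ref{thm:detach}, we can split each vertex $v$ of $G^*$ into $\lfloor d_{G^*}(v)/\lambda\rfloor$ \emph{clones} with degrees between $\lambda$ and $2\lambda$, keeping the graph $\lambda$-edge-connected. Give each clone of $v$ its own block rooted at $v$. Apply Lemma~\ref{lem:sides} to the graph of clones. The sides received by a clone $u$ form a bouquet $F(u)$ of size divisible by $m$.

The block of $u$ has $10\lambda^2m$ designated copies of $F(u)$, which meet only in the root. Take the clones in turn. Choose for $u$ a designated copy whose non-root vertices avoid the roots of the adjacent clones and the bouquets already chosen for them. This excludes at most $2\lambda\cdot4\lambda m$ vertices, so a choice is available. In the end, adjacent clones have vertex-disjoint bouquets.

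Now each edge of $G^*$ forms a copy of $H$ with the two corresponding sides in the bouquets at its ends. These copies cover $G^*$ and all chosen bouquets. By Lemma~\ref{lem:absorber}, what is left of each block has an $H$-edge-decomposition.
\end{proof}

\section{Lower bounds and the classification}
For the remaining graphs we use a counting obstruction across a small cut, of the kind used for trees in~\cite{KT}. It applies even to vertex-connectivity.

\begin{thm}\label{thm:lower}
If $H$ is not admissible, then $\delta_k(n,H)=\Omega(n)$ for every fixed $k\ge1$. The examples can be taken to be $k$-connected.
\end{thm}
\begin{proof}
Let $m=|E(H)|$. If $H$ is not bipartite, take $K_{s,s}$ with $s$ divisible by $m$. Assume that $H$ is bipartite.

Take a path on $k(m+1)$ vertices, and replace each vertex by $s$ vertices and each edge by $K_{s,s}$, where $s$ is large. Let $G_1$ and $G_2$ be two disjoint copies of this graph. Choose in each of them $k$ vertices at pairwise distance greater than $m$, and join the two chosen sets by a matching $M$. By deleting fewer than $m$ edges from each $G_i$, we can prescribe $|E(G_1)|$ modulo $m$ and make the total size divisible by $m$. The resulting graph $G$ is $k$-connected, has order $2k(m+1)s$, and has minimum degree at least $s-m$.

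Suppose that $G$ has an $H$-edge-decomposition. A connected subgraph of size at most $m$ contains at most one edge of $M$. So each edge of $M$ is a bridge of its copy, and in particular $H$ has a bridge. Therefore some divisor $g>1$ of $m$ and some integer $\mu$ satisfy $e_H(S)\equiv\mu\pmod g$ for all sides $S$.

Adding a component of $H$ to a side inside another component gives a side. Together with $g\mid m$, this shows that all components of $H$ have size divisible by $g$. Counting the edges of $G_1$ in each component of each copy, we get $|E(G_1)|\equiv k\mu\pmod g$. Prescribing $|E(G_1)|\equiv k\mu+1\pmod m$ gives a contradiction.
\end{proof}

We can now deduce the remaining statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:sharp}]
Let $\mathrm{ex}(n,H)$ be the largest size of an $H$-free simple graph of order $n$, and put $d=\lfloor\mathrm{ex}(n,H)/n\rfloor$. An extremal graph has a $d$-edge-connected subgraph. Deleting fewer than $m$ edges makes its size divisible by $m$. Hence
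\begin{equation}\label{eq:ex}
\delta_k(n,H)>\lfloor\mathrm{ex}(n,H)/n\rfloor-m\qquad\text{whenever }d\ge k+m .
\end{equation}

The first and third items of Theorem~\ref{thm:main} follow from Theorems~\ref{thm:forests} and~\ref{thm:lower}, as $\delta_k(n,H)\le n$ trivially. In the second item, the upper bound follows from Theorem~\ref{thm:admissible}. The lower bound follows from \eqref{eq:ex}, because $\mathrm{ex}(n,H)\ge n^{1+c'}$ for some $c'>0$ and all large $n$ when $H$ has a cycle~\cite{Erdos}.

In Corollary~\ref{cor:sharp}, the upper bound follows from Theorem~\ref{thm:pendant} and Lemma~\ref{lem:KST}. The lower bound follows from \eqref{eq:ex}, because $\mathrm{ex}(n,K_{r,s})=\Omega(n^{2-1/r})$ for $s>(r-1)!$ by~\cite{ARS}.
\end{proof}

\begin{remark}
The edge-connectivity in Theorem~\ref{thm:admissible} has the right order. If $H$ is connected and its only bridges are pendant edges, then its sides have sizes $0$ and $m-1$. In the construction of Theorem~\ref{thm:lower}, a decomposition then allows at most $k+1$ residues of $|E(G_1)|$ modulo $m$. So edge-connectivity at least $m-1$ is necessary.

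Two questions are not settled here. We do not determine the exponent of $\delta_k(n,H)$ for a general admissible graph. For trees, we do not know whether the minimum degree $O(m^2)$ can be lowered to $O(m)$, as a conjecture of Bar\'at and Gerbner~\cite{BG} would imply.
\end{remark}

\end{document}
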